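\documentclass[superbib,eqsecnum,prb,nobibnotes]{revtex4}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\lnorm}[2]{\| #1 \|^{(#2)}}
\newcommand{\afk}{\mathfrak{A}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\bops}{\mathfrak{B}(\hcal)}
\newcommand{\cinftys}{\mathcal{C}^\infty(\Sigma)}
\newcommand{\msp}{\mcal^n_{\mathrm{sp}}}
\newcommand{\splimit}{\xrightarrow{\mathrm{sp}}}

\begin{document}

\title{Operator product expansions from phase space properties: \\ a real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bostelmann showed that the microscopic phase space condition implies operator
product expansions for pointlike quantum fields. We give a short proof of this
theorem, for any number of factors. The construction of spacelike products,
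originally based on functions of several complex variables, is reduced to one
inequality for two bounded operators. That inequality follows from an
integration by parts in time.
\end{abstract}

\maketitle

\section{Introduction}

A product of quantum fields becomes singular as its arguments approach each
other. Wilson's operator product expansion\cite{Wil} describes the singularity
by an asymptotic formula
\begin{equation} \label{ope}
  \phi(x)\,\phi'(y) \sim \sum_j c_j(x,y)\,\varphi_j(0) \qquad (x,y\to 0),
\end{equation}
in which the $\varphi_j$ are local fields and all divergences reside in the
numerical coefficients $c_j$. To prove such a formula, one must give a meaning
to its left-hand side and then estimate the remainder.

This has been done under supplementary hypotheses in the Wightman
framework,\cite{WilZim} in conformal theories,\cite{FreJor} and in perturbation
theory; see Ref.~\onlinecite{HolWal} for a review. A model-independent
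derivation from a phase space condition is due to
Bostelmann,\cite{BosOPE,BosThesis} who built on work of Fredenhagen and
Hertel\cite{FreHer} and of Haag and Ojima.\cite{HaaOji} His result has since
been applied to scaling limits\cite{BDM} and to quantum
inequalities.\cite{BosFew} We are not aware of a second proof of it.

Most of the work in Ref.~\onlinecite{BosOPE} goes into the product at
spacelike separated points. Matrix elements of bounded approximants are
continued to tube domains and joined by the edge of the wedge theorem. They
are then controlled by Painlev\'e's theorem, a Phragm\'en--Lindel\"of estimate
and normal families, and finally a sharp energy cutoff is removed. For more
than two factors, the construction has to be generalized; this is outlined
there, with reference to Ref.~\onlinecite{BosThesis}.

We replace all of these steps with one observation: \emph{multiplication of
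spacelike separated bounded operators is continuous in the energy-damped
norms} (Lemma~\ref{keylemm}). Its proof needs only integration by parts and
Fourier inversion on the real line. Products of fields then exist by continuous
extension, and $n$ factors are handled by applying the same inequality $n-1$
times. We obtain Theorems III.1--III.3 of Ref.~\onlinecite{BosOPE} in full,
with a remainder estimate that holds up to the light cone.

The idea of treating positive and negative frequencies with opposite orderings
of two commuting operators is an old one. Versions for vacuum expectation
values occur in the study of cluster properties\cite{Fre} and of the split
property.\cite{BucWic,BDF} Closest to our lemma is the identity
$(\Omega|AB\Omega)=(\Omega|Af(H)B\Omega)+(\Omega|Bf(H)A\Omega)$, with rapidly
decreasing $f$, used by Buchholz, D'Antoni and Fredenhagen.\cite{BDF} Trading
powers of the energy for time derivatives of a test function is likewise
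standard.\cite{FreHer} What we add is the norm inequality obtained by
combining the two. The short final step, in which two approximation errors are
balanced, is Bostelmann's.

Section~\ref{pfsect} states the hypotheses. Section~\ref{prodsect} contains the
proof and some extensions, and Sec.~\ref{conclsect} closes with a few remarks.

\section{Pointlike fields and the phase space condition} \label{pfsect}

Our setting is that of Refs.~\onlinecite{BosOPE} and \onlinecite{BosFields}.
Let $\mathcal{O}\mapsto\afk(\mathcal{O})$ be an isotonous, local, Poincar\'e
covariant net of von Neumann algebras over $\mcal=\mathbb{R}^{s+1}$, acting on
$\hcal$ in the vacuum sector. The translations $U(x)$ have a Hamiltonian
$H\geq0$. We write $B(x)=U(x)BU(x)^\ast$, and $B(t)=e^{itH}Be^{-itH}$ for pure
time translations. The algebra of the double cone
$\{y : |y^0|+|\mathbf{y}|<r\}$ is denoted by $\afk(r)$.

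Put $R=(1+H)^{-1}$ and $\dcal=\bigcap_{\ell>0}R^\ell\hcal$. With $\Sigma$ the
predual of $\bops$, let $\cinftys=\bigcap_{\ell>0}R^\ell\Sigma R^\ell$, with
the topology of the norms $\|R^{-\ell}\sigma R^{-\ell}\|$. Its dual
$\cinftys^\ast$ consists of the sesquilinear forms $X$ on $\dcal$ for which
\begin{equation}
  \lnorm{X}{\ell} := \|R^\ell X R^\ell\|
\end{equation}
is finite for some $\ell$. These norms decrease with $\ell$ and are invariant
under translations and adjoints. For fixed $\ell$, the forms with
$\lnorm{X}{\ell}<\infty$ constitute a Banach space, isometric to $\bops$, on
which every $\sigma\in\cinftys$ is bounded. Projections in $\cinftys^\ast$ are
always understood to be weakly continuous.

We assume the \emph{microscopic phase space condition}:\cite{BosFields} for
each $\gamma\geq0$ there are a continuous finite-rank map
$\psi:\cinftys\to\Sigma$ and an $L>0$ such that
\begin{equation}
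  \rho^{-\gamma}\,\sup\big\{ \lnorm{B-\psi^\ast B}{L} \;:\;
  B\in\afk(\rho),\ \|B\|\leq1 \big\} \to 0 \qquad (\rho\to0).
\end{equation}
If $\psi$ has minimal rank, the range $\Phi_\gamma$ of $\psi^\ast$ depends
only on $\gamma$. These finite-dimensional spaces increase with $\gamma$, and
their union is the field content in the sense of Fredenhagen and Hertel
(Theorems 3.3 and 3.6 of Ref.~\onlinecite{BosFields}). We use two properties
of them, both of which are also inputs to Ref.~\onlinecite{BosOPE}.

The first is their definition. Take $L$ so large that
$\lnorm{\,\cdot\,}{L}$ is finite on $\Phi_\gamma$. Then $\psi^\ast$ is bounded
with respect to this norm, and hence, for some $c>0$,
\begin{equation} \label{phsp}
  \psi^\ast B\in\Phi_\gamma, \qquad
  \lnorm{B-\psi^\ast B}{L} \leq c\,\rho^{\gamma}\,\|B\|
  \qquad \text{for all } \rho>0,\ B\in\afk(\rho).
\end{equation}

The second is the approximation of a single field by bounded operators (Lemma
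3.5 of Ref.~\onlinecite{BosFields} and the remark following it). For each
$\gamma$ there are $k,\ell\in\mathbb{N}$ such that every $\phi\in\Phi_\gamma$
admits operators $A_r\in\afk(r)$ and a constant $c$ with
\begin{equation} \label{approx}
  \lnorm{\phi-A_r}{\ell}\leq c\,r, \qquad \|A_r\|\leq c\,r^{-k}
  \qquad (0<r\leq1).
\end{equation}
(Bounds for small $r$ extend to $r\leq 1$ by keeping $A_r$ constant above some
$r_0$.)

\section{Products and their expansion} \label{prodsect}

The idea of the construction is as follows. Suppose that two vectors
$\xi,\eta$ have energy at most $E$. Because $H\geq0$, the function
$(\xi|AB(t)\eta)$ contains only frequencies above $-E$, while
$(\xi|B(t)A\eta)$ contains only frequencies below $E$. If $A$ and $B$ are
spacelike separated, the two functions coincide near $t=0$. After localization
in $t$, high frequencies of \emph{both} signs are therefore suppressed, and
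with them the intermediate states of high energy that obstruct the definition
of a product.

We turn this into an inequality in Sec.~\ref{spsect} and derive the expansion
in Sec.~\ref{pesect}. Section~\ref{extsect} collects extensions that are not
needed for the main theorem.

\subsection{Products at spacelike distances} \label{spsect}

The following lemma uses nothing about the theory except that $H\geq0$.

\begin{lemm} \label{keylemm}
Let $a,b\in\mathbb{N}$ and $0<d\leq1$. If $A,B\in\bops$ satisfy $AB(t)=B(t)A$
for $|t|\leq d$, then
\begin{equation*}
  \lnorm{AB}{a+2b+2} \leq C\, d^{-a-b}\, \lnorm{A}{a}\,\lnorm{B}{b},
\end{equation*}
where $C$ depends only on $a$ and $b$.
\end{lemm}

\begin{proof}
We may assume $\lnorm{A}{a}=\lnorm{B}{b}=1$. Put $N=a+b+2$ and $W=H+d^{-1}$,
so that $R^{-1}\leq W\leq d^{-1}R^{-1}$. Fix a real function
$\chi\in C_c^\infty((-1,1))$ with $\chi(0)=1$. For $\xi,\eta\in\dcal$ with
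$\|R^{-b-N}\xi\|=\|R^{-b-N}\eta\|=1$, consider
\begin{equation}
  F(t)=\chi(t/d)\,(\xi|AB(t)\eta), \qquad
  \hat F(\omega)=\int e^{i\omega t}F(t)\,dt .
\end{equation}
We have to show that $|F(0)|\leq C d^{-a-b}$.

Let $\omega\geq0$, and set $v(t)=\chi(t/d)\,e^{-itW}\eta$. Since
$B(t)=e^{itW}Be^{-itW}$, integrating by parts $N$ times gives
\begin{equation} \label{parts}
  \hat F(\omega)=\int \big(\xi\,\big|\,A\,e^{it(W+\omega)}B\,v(t)\big)\,dt
  = i^N\!\int \big(\xi\,\big|\,A\,(W+\omega)^{-N}e^{it(W+\omega)}
    B\,v^{(N)}(t)\big)\,dt .
\end{equation}
This is legitimate because $(W+\omega)^{-N}e^{it(W+\omega)}$ is strongly $C^N$
in $t$, and $v$ is smooth with compact support. Write
$A=R^{-a}(R^aAR^a)R^{-a}$, and likewise for $B$. The three factors that remain
to be estimated in \eqref{parts} satisfy
\begin{equation}
  \|R^{-a}\xi\|\leq1, \qquad
  \|R^{-a-b}(W+\omega)^{-N}\|\leq(d^{-1}+\omega)^{-2}, \qquad
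  \int\|R^{-b}v^{(N)}(t)\|\,dt\leq c\,d^{1-N}.
\end{equation}
The last bound, with $c=\sum_j\binom{N}{j}\|\chi^{(j)}\|_{L^1}$, is Leibniz's
rule: each derivative produces a factor $d^{-1}$ or a factor
$W\leq d^{-1}R^{-1}$. Hence, for $\omega\geq0$,
\begin{equation} \label{decay}
  |\hat F(\omega)|\leq c\,d^{1-N}\,(d^{-1}+|\omega|)^{-2}.
\end{equation}

By the commutation hypothesis,
\begin{equation}
  \overline{F(t)}=\chi(t/d)\,\overline{(\xi|B(t)A\eta)}
  =\chi(t/d)\,(\eta|A^\ast B^\ast(t)\xi).
\end{equation}
Thus $\overline F$ has the same form as $F$, with $A^\ast,B^\ast,\eta,\xi$ in
place of $A,B,\xi,\eta$, and \eqref{decay} applies to its Fourier transform
$\overline{\hat F(-\omega)}$. So \eqref{decay} holds for all real $\omega$.
As $F$ is continuous with compact support, Fourier inversion yields
$|F(0)|\leq(2\pi)^{-1}\int|\hat F(\omega)|\,d\omega\leq(c/\pi)\,d^{2-N}
=(c/\pi)\,d^{-a-b}$.
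\end{proof}

Now fix $n\in\mathbb{N}$ and $\gamma\geq0$, and let $k,\ell$ be as in
\eqref{approx}. Denote by $\msp$ the set of $x=(x_1,\ldots,x_n)\in\mcal^n$
with pairwise spacelike separated components, and put
\begin{equation} \label{ddef}
  d(x)=\min\Big\{1,\ \min_{i<j}
  \big(|\mathbf{x}_i-\mathbf{x}_j|-|x_i^0-x_j^0|\big)\Big\}>0 .
\end{equation}
[Reference~\onlinecite{BosOPE} uses the Euclidean distance of $x_1-x_2$ from
the light cone, or of $x$ from $\partial\msp$, truncated at 1. Neither exceeds
$d(x)$, as one sees by shifting a single time coordinate. Our statements
therefore imply those formulated with either distance.] From here on, $C$
denotes constants that do not depend on $x$ or $r$.

Let $B_1,\ldots,B_n\in\afk(d(x)/4)$. By locality, $B_i(x_i)$ commutes with the
time translates of $B_j(x_j)$ by $|t|\leq d(x)/2$ whenever $i\neq j$. We may
thus apply Lemma~\ref{keylemm} to $A=B_1(x_1)\cdots B_j(x_j)$ and
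$B=B_{j+1}(x_{j+1})$, for $j=1,\ldots,n-1$ in turn. The result is
\begin{equation} \label{multi}
  \lnorm{B_1(x_1)\cdots B_n(x_n)}{m}
  \leq C\,d(x)^{-q}\prod_{j=1}^n\lnorm{B_j}{\ell}.
\end{equation}
Here $m=m_n$ and $q=q_n$, where $m_1=\ell$, $q_1=0$, $m_{j+1}=m_j+2\ell+2$ and
$q_{j+1}=q_j+m_j+\ell$, and $C$ depends only on $n$ and $\ell$.

A bounded multilinear map into a Banach space extends uniquely, with the same
bound, to the closure of its domain. By \eqref{approx}, the
$\lnorm{\,\cdot\,}{\ell}$-closure of $\afk(d(x)/4)$ contains $\Phi_\gamma$.
This defines $\phi_1(x_1)\cdots\phi_n(x_n)$ for $\phi_j\in\Phi_\gamma$. The
definition is unchanged if $\ell$ or $\gamma$ is increased, since the norms
decrease with their index. To compare this product with a product of
approximants, we replace one factor at a time and apply the extended
inequality \eqref{multi} to each of the $n$ differences. This proves the
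following theorem.

\begin{thm} \label{spthm}
Given $\gamma\geq0$ and $n\in\mathbb{N}$, there are $\ell,m,q$ with the
following properties. For $\phi_1,\ldots,\phi_n\in\Phi_\gamma$ and $x\in\msp$,
the product $\phi_1(x_1)\cdots\phi_n(x_n)$ is an element of $\cinftys^\ast$,
multilinear in the fields, and
\begin{equation*}
  \lnorm{\phi_1(x_1)\cdots\phi_n(x_n)}{m}\leq C\,d(x)^{-q}.
\end{equation*}
For any operators $A_{j,r}\in\afk(r)$ with
$\lnorm{\phi_j-A_{j,r}}{\ell}\leq c\,r$, one has
\begin{equation*}
  \lnorm{\phi_1(x_1)\cdots\phi_n(x_n)-A_{1,r}(x_1)\cdots A_{n,r}(x_n)}{m}
  \leq C\,r\,d(x)^{-q} \qquad \big(0<r\leq d(x)/4\big).
\end{equation*}
For $n=2$, one can take $m=3\ell+2$ and $q=2\ell$.
\end{thm}

In particular, our products are the same limits as those of
Ref.~\onlinecite{BosOPE}. By linearity, we obtain a form $\Pi(x)$ for every
$\Pi\in\Phi_\gamma^{\otimes n}$.

\subsection{Derivation of the expansion} \label{pesect}

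We now approximate $\Pi(x)$ by a bounded operator, and that operator by a
field. It suffices to treat $\Pi=\phi_1\otimes\cdots\otimes\phi_n$. Choose
approximants $A_{j,r}$ of the $\phi_j$ as in \eqref{approx}, and let $\|x\|$
be the Euclidean norm on $\mcal^n$. Given $\nu\geq1$ and $x\in\msp$ with
$0<\|x\|\leq1$, set
\begin{equation}
  \gamma'=(nk+1)\nu, \qquad r=\tfrac14\,d(x)\,\|x\|^\nu, \qquad
  Y=A_{1,r}(x_1)\cdots A_{n,r}(x_n).
\end{equation}
Then $\|Y\|\leq Cr^{-nk}$. Moreover $Y\in\afk(2\|x\|)$, because
$r+|x_j^0|+|\mathbf{x}_j|\leq(\frac14+\sqrt2)\|x\|$. Take $\psi$ and $L\geq m$
as in \eqref{phsp}, with $\gamma'$ in place of $\gamma$. Theorem~\ref{spthm}
and \eqref{phsp} give
\begin{equation} \label{balance}
  \lnorm{\Pi(x)-\psi^\ast Y}{L}
  \leq C\,r\,d(x)^{-q}+C\,\|x\|^{\gamma'}r^{-nk}
  \leq C\,\|x\|^\nu\,d(x)^{-Q},
  \qquad Q:=\max\{q,nk\}.
\end{equation}

Any projection $p$ onto $\Phi_{\gamma'}$ has the form
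$p=\sum_j\sigma_j(\,\cdot\,)\varphi_j$, with $\{\varphi_j\}$ a basis of
$\Phi_{\gamma'}$ and $\sigma_j\in\cinftys$. It is therefore bounded for
$\lnorm{\,\cdot\,}{L}$. Since $\psi^\ast Y\in\Phi_{\gamma'}$, we have
$\Pi(x)-p\Pi(x)=(1-p)(\Pi(x)-\psi^\ast Y)$, so this difference obeys the bound
\eqref{balance} as well.

Finally, recall that the \emph{spacelike limit} $x\splimit0$ means $x\to0$
within $\msp$, subject to $\|x\|\leq\mathrm{const}\cdot d(x)$. In this limit,
the right-hand side of \eqref{balance} is $O(\|x\|^{\nu-Q})$. As $Q$ does not
depend on $\nu$, we may choose $\nu=\beta+Q+1$ for any given $\beta>0$, and we
arrive at the main theorem.

\begin{thm} \label{opethm}
Assume the microscopic phase space condition, and let $\gamma\geq0$,
$\beta>0$ and $n\in\mathbb{N}$. There are $\gamma'>0$ and $L>0$ such that, for
every $\Pi\in\Phi_\gamma^{\otimes n}$ and every projection $p$ onto
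$\Phi_{\gamma'}$,
\begin{equation*}
  \|x\|^{-\beta}\,\lnorm{\Pi(x)-p\,\Pi(x)}{L}\splimit0 .
\end{equation*}
More precisely, with $Q$ depending only on $\gamma$ and $n$,
\begin{equation*}
  \lnorm{\Pi(x)-p\,\Pi(x)}{L}\leq C\,\|x\|^{\beta+Q+1}\,d(x)^{-Q}
  \qquad\text{for all } x\in\msp \text{ with } 0<\|x\|\leq1 .
\end{equation*}
\end{thm}

The first assertion is Theorem III.3 of Ref.~\onlinecite{BosOPE}, and for
$n=2$ it is Theorem III.2 there. Writing out $p$ gives the expansion
\eqref{ope}, with coefficients $c_j(x)=\sigma_j(\Pi(x))$. By
Theorem~\ref{spthm}, these are $O(d(x)^{-q})$.

\subsection{Extensions} \label{extsect}

Two further statements indicated in Sec.~III\,C of Ref.~\onlinecite{BosOPE}
can be recovered in a few lines.

The first is that the exponents in Theorem~\ref{spthm} need only grow linearly
with $n$. For $m$ this is clear. For $q$, put $d=d(x)/2$ and repeat the
derivation of \eqref{multi} with the Hamiltonian $H'=d\cdot H$. The
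commutation hypothesis now holds for $|t|\leq1$. We thus obtain \eqref{multi}
without any power of $d$, but with $R'=(1+H')^{-1}$ in place of $R$. Since
$R\leq R'\leq d^{-1}R$, it follows that \eqref{multi} holds with $q=2n\ell$.

The second concerns smeared products at arbitrary separations, for which the
usual energy bounds\cite{FreHer} suffice. Let $f\in C_c^\infty(\mcal^n)$, and
use $x_1$ and $y_j=x_{j+1}-x_j$ as coordinates. In
\begin{equation}
  B_1(x_1)\cdots B_n(x_n)=U(x_1)B_1U(y_1)B_2\cdots U(y_{n-1})B_nU(-x_n),
\end{equation}
substitute $U(y_j)=(1-i\,\partial/\partial y_j^0)^{2\ell}\,R^\ell U(y_j)R^\ell$
and integrate by parts against $f$. At most $J=2(n-1)\ell$ derivatives fall on
$f$ and on $U(-x_n)$, so that
\begin{equation} \label{smeared}
  \Big\|\int f(x)\,B_1(x_1)\cdots B_n(x_n)\,dx\Big\|^{(\ell+J)}
  \leq C\sum_{|\mu|\leq J}\|\partial^\mu f\|_{L^1}
  \prod_{j=1}^n\lnorm{B_j}{\ell}
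\end{equation}
for all bounded $B_j$. Continuous extension defines $\Pi(f)$. If $f$ is
supported in $\msp$, then $\Pi(f)=\int f(x)\Pi(x)\,dx$, because the
convergence in Theorem~\ref{spthm} is locally uniform.

Now let $f$ be supported in $\{\|x\|\leq\rho\}$, with $\rho\leq1$ and
$\|\partial^\mu f\|_{L^1}\leq c_\mu\rho^{-|\mu|}$. Put $r=\rho^\nu/4$ and
$Y=\int f(x)A_{1,r}(x_1)\cdots A_{n,r}(x_n)\,dx$. Then $Y\in\afk(2\rho)$ and
$\|Y\|\leq Cr^{-nk}$, while \eqref{smeared} gives
$\lnorm{\Pi(f)-Y}{\ell+J}\leq Cr\rho^{-J}$. The argument of
Sec.~\ref{pesect}, with the same $\gamma'$ and with $L\geq\ell+J$, yields
$\lnorm{\Pi(f)-p\,\Pi(f)}{L}\leq C\rho^{\nu-J}$, where $C$ depends on $f$ only
through the $c_\mu$. Since $\nu$ is arbitrary, this is the expansion in the
sense of distributions.

\section{Conclusions and outlook} \label{conclsect}

We have reduced the construction of spacelike products to Lemma~\ref{keylemm},
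which requires only positivity of the energy and commutativity for a short
time. The phase space condition is used once, in \eqref{balance}, to replace a
bounded local operator with an element of a finite-dimensional space of
fields. Since the products and the expansion theorem agree with those of
Ref.~\onlinecite{BosOPE}, the theory of normal products developed there
applies without change.

The bound in Theorem~\ref{opethm} also shows that the expansion persists when
the light cone is approached tangentially, provided that
$d(x)\geq\|x\|^\kappa$ for some fixed $\kappa$; one only has to increase
$\gamma'$. We have not tried to optimize $\gamma'$. It would be of interest to
know when the order of the remainder can be matched with the scaling
dimensions of the omitted fields.

\end{document}
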